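# Bounds on the critical coupling ratio for topological edge solitons in a nonlinear Su-Schrieffer-Heeger model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the edge solitons of the semi-infinite Su-Schrieffer-Heeger chain with Kerr nonlinearity and coupling ratio $t<1$. We prove that they form a single branch, which reaches the band edge with finite power. Ma and Susanto found numerically that the whole branch is stable for $t<t_c\approx0.35$. We prove that such a threshold exists and that $3/10\le t_c<1/3$, so the instability begins earlier than reported. We also show that, as the gap closes, the first instability occurs at an energy of order $(1-t)^2$. It involves the outer band edges, which the nonlinear Dirac approximation omits.

## I. Introduction

In a topological insulator, a property of the bulk bands forces a state to exist at the edge. The basic 1D example is the Su-Schrieffer-Heeger (SSH) chain [1]. Photonic realizations have a Kerr nonlinearity [2], and are modeled by

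$$i\dot a_j=tb_j+b_{j-1}+|a_j|^2a_j,\qquad i\dot b_j=ta_j+a_{j+1}+|b_j|^2b_j, \tag{1}$$

with $j\ge1$ and $b_0=0$. The dot is the derivative in the propagation distance $z$. We take $0<t<1$ and write $m=1-t$. The linear spectrum consists of the bands $\pm[m,1+t]$ and an edge state at zero energy.

The nonlinearity turns this state into a family of edge solitons. Smirnova et al. [3] found them in closed form in the nonlinear Dirac approximation. Ma and Susanto [4] treated the lattice and argued from the phase portrait that the family exists for all energies $0<E<m$. Their computations indicated stability at every energy for $t<t_c\approx0.35$, and oscillatory instability at some energies for larger $t$.

Later work has considered general nonlinearities [5], continuation beyond the band edge [6], and driving and damping [7]. Rigorous results are available for the linear half-line chain [8] and for bulk breathers of dimer lattices [9]. We know of no proof that the whole branch is stable at any explicit coupling ratio, and no proof of its instability.

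Here we supply both. Standing waves $a_j=(-1)^{j-1}x_je^{-iEz}$, $b_j=(-1)^jy_je^{-iEz}$ satisfy

$$y_{j-1}=ty_j+N(x_j),\qquad x_{j+1}=tx_j+N(y_j),\qquad N(u)=Eu-u^3. \tag{2}$$

An *edge soliton* is a solution with $y_0=0$ and positive $x_j,y_j$ ($j\ge1$) tending to zero. This is the sign pattern of the primary family in [4]. It is *stable* if the linearization on $\ell^2$ has no spectrum with positive growth rate. Let $t_c$ be the supremum of the numbers $t_0$ such that all edge solitons with $t\le t_0$ and $0<E\le m$ are stable. Our results are as follows.

**(A)** For each $0<t<1$ and $0<E\le m$ there is exactly one edge soliton, and it depends continuously on $(t,E)$ in $\ell^2$. At $E=m$ it has finite power, and $x_j\sim y_j\sim\sqrt{t/m}\,/j$.

**(B)** If $t\le3/10$, the edge soliton is stable for every $0<E\le m$.

**(C)** There is $t_*<1/3$ such that the edge soliton with $E=t$ has an oscillatory instability for all $t$ slightly above $t_*$. Hence $3/10\le t_c<1/3$.

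**(D)** For all $t$ sufficiently close to 1, the edge soliton is stable for $E\le0.3(1-t)^2$ and has an oscillatory instability at $E=(1-t)^2$.

No simulations are used. Every decimal below comes from the arithmetic indicated.

## II. Spatial dynamics

The stable direction of the map (2) is described by the smallest positive solution of

$$\gamma=E+t\beta,\qquad \beta=\gamma L,\qquad L=t+E\beta .$$

Equivalently, $\gamma\le1$ solves $\gamma+1/\gamma=E+(1-t^2)/E$. Iteration from zero shows that $\gamma,\beta,L$ are power series in $(t,E)$ with nonnegative coefficients. They are below 1 for $E<m$ and equal to 1 at $E=m$.

Put $s_j=\gamma x_j-y_{j-1}$. Substitution in (2) gives

$$\begin{aligned}s_j&=x_j^3+\beta y_j^3+Ls_{j+1},\\ t(\beta x_j-y_j)&=Ls_{j+1}+\beta y_j^3,\\ Lx_j-x_{j+1}&=E(\beta x_j-y_j)+y_j^3.\end{aligned} \tag{3}$$

For an edge soliton, $s_j=\sum_{k\ge j}L^{k-j}(x_k^3+\beta y_k^3)>0$ and $s_1=\gamma x_1$. The first equation of (2) gives $m\max y_j\le\max_{u>0}N(u)$. Hence $y_j^2\le 4E^3/(27m^2)<E/3$ and $N(y_j)>0$. It follows that

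$$y_{j-1}<\gamma x_j,\quad y_j<\beta x_j,\quad tx_j<x_{j+1}<Lx_j,\quad E<x_1^2<\gamma. \tag{4}$$

For $E<m$, inserting (4) in the series for $s_j$ gives

$$s_j\le\frac{1+\beta^4}{1-L^4}\,x_j^3,\qquad \gamma\,\frac{1-L^4}{1+\beta^4}\le x_1^2\le\gamma(1-t^4). \tag{5}$$

*Existence.* Start from $(x_J,y_J)=(\xi,0)$ with $\xi>0$, so that $s_J>0$, and iterate backward. By (3), all $x_j$ and $s_j$ stay positive as long as the $y_j$ are nonnegative. For small $\xi$, all of $y_0,\dots,y_{J-1}$ are positive, whereas $y_{J-1}<0$ for $\xi>\sqrt E$.

Take the first $\xi$ at which one of them, $y_k$, vanishes. Then $x_{k+1}\ge\sqrt E$. If $k\ge1$, we get $x_k=x_{k+1}/t>\sqrt E$ and $y_{k-1}=N(x_k)<0$, which is impossible. Thus $y_0=0$, and (4) holds with weak inequalities.

A subsequence as $J\to\infty$ converges to a solution with $x_j>0$ and $y_j,s_j\ge0$. The same argument excludes $y_k=0$ for $k\ge1$. The solution decays geometrically if $L<1$, and $\sum x_j^3\le s_1$ if $L=1$.

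*Decay.* By (3), $x_j-x_{j+1}\ge(E/t)\sum_{k>j}L^{k-j}x_k^3$. Put $\alpha_n=nx_n$. If $L^n\le1/2$, then $\alpha_{2n}\le\alpha_n$. Otherwise, summing over $n\le j<2n$ gives $\alpha_{2n}^3\le(32t/E)\alpha_n$. Thus $\alpha_n$ is bounded along powers of 2, and $x_j\le C/j$ locally uniformly in $(t,E)$, including at $E=m$.

At $E=m$ we have $s_j\le2x_j\sum_{k\ge j}x_k^2=o(x_j)$. Then (3) gives $x_{j+1}\sim y_j\sim x_j$, and so $x_j^3=o(s_j)$. Therefore $x_j-x_{j+1}\sim(m/t)s_j$ and $s_j-s_{j+1}\sim2x_j^3$. The Stolz–Cesàro theorem yields $s_j^2/x_j^4\to t/m$. Hence $1/x_{j+1}-1/x_j\to\sqrt{m/t}$.

*Uniqueness.* We use an argument of Brezis–Oswald type [10]. Let $(Dx)_j=x_{j+1}-tx_j$ and $g_j=1/(E-y_j^2)$. Then (2) reads $Sx=0$, where $S=D^*gD+x^2-E$. This Jacobi matrix has negative off-diagonal entries and a positive null vector, so $S\ge0$. For two edge solitons,

$$0\le\langle\tilde x,S\tilde x\rangle+\langle x,\tilde Sx\rangle=-\sum(g-\tilde g)\big(N(y)^2-N(\tilde y)^2\big)-\sum(x^2-\tilde x^2)^2 .$$

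Both $g$ and $N(y)^2$ increase with $y$ on $(0,\sqrt{E/3})$, so the solitons coincide. Uniqueness and the uniform bounds give continuity, which proves (A).

As $E\to0$, (4) shows that $x_1\to0$ and that the normalized profile tends to the linear edge state. Moreover, eliminating $y$ from the linearization of (2) leaves an operator at least $S+2x^2>0$. So no other branch bifurcates from this one inside the gap.

## III. The stability problem

Number the sites $a_1,b_1,a_2,\dots$ by $n=1,2,3,\dots$. The linear Hamiltonian $H$ couples $n$ to $n+1$ with strength $c_n$, equal to $t$ for odd $n$ and 1 for even $n$. We set $c_0=1$. The intensities $V_{2j-1}=x_j^2$ and $V_{2j}=y_j^2$ satisfy $\max V_n=V_1$ and

$$V_{2j-1}<\gamma L^{2j-2},\qquad V_{2j}<\gamma\beta^2L^{2j-2}. \tag{6}$$

A perturbation $(pe^{-i\omega z}+\bar qe^{i\bar\omega z})e^{-iEz}$ obeys

$$(\zeta_+-H)p=V(2p+q),\qquad(\zeta_--H)q=V(p+2q),\qquad\zeta_\pm=E\pm\omega. \tag{7}$$

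Since $V$ is compact, the nonreal spectrum consists of isolated eigenvalues. By symmetry it suffices to consider $\operatorname{Re}\omega\ge0$, $\operatorname{Im}\omega>0$.

Let $G(\zeta)=(\zeta-H)^{-1}$, $\mathbf G=\operatorname{diag}(G(\zeta_+),G(\zeta_-))$ and $\mathbf V=\begin{pmatrix}2V&V\\V&2V\end{pmatrix}$. By the Birman–Schwinger principle, in the form used by Kato [11], $\omega$ is an eigenvalue exactly when 1 is an eigenvalue of

$$K=\mathbf V^{1/2}\mathbf G\mathbf V^{1/2}.$$

We also need a second form. With $\mathcal L=H+V-E$, the nonzero vector $\phi=V^{1/2}(p+q)$ satisfies

$$\phi=\Sigma(\omega^2)\phi,\qquad\Sigma(\eta)=2V^{1/2}\mathcal L(\eta-\mathcal L^2)^{-1}V^{1/2}. \tag{8}$$

*Green function.* Let $f_n$, $n\ge0$, be the decaying Bloch solution, with $f_{n+2}=\Theta f_n$, and let $F=f_0/f_1$. Then

$$\zeta^2=(1+t\Theta)(1+t/\Theta),\quad F=\frac{\zeta}{1+t\Theta},\quad F+\frac1F=\zeta+\frac{1-t^2}{\zeta},$$

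$$G_{nk}=\sum_{l=0}^{n\wedge k-1}\frac{f_nf_k}{c_lf_lf_{l+1}},\qquad n\wedge k=\min(n,k). \tag{9}$$

At the top of the spectrum, $G_{nk}(1+t)=R_{n\wedge k}$ with $R_n=\sum_{l<n}1/c_l$. In general $|f_2/f_1|^2=|\Theta(\Theta+t)/(1+t\Theta)|\le1$. On the bands $|F|=1$. Off the bands, the identity $|1+t\Theta|^2-|\Theta+t|^2=(1-t^2)(1-|\Theta|^2)$ shows that $|F|<1$ only if $|1+t\Theta|^2<1-t^2$.

In each term of (9), the ratio whose denominator has odd index is at most 1 in modulus. The other is at most $\max(1,1/|F|)$. Hence

$$|G_{nk}(\zeta)|\le\max\Big(1,\frac{\sqrt{1-t^2}}{|\zeta|}\Big)R_{n\wedge k}, \tag{10}$$

and the factor in front can be omitted on the bands. For the uniform half-line lattice, compare [12].

*Exclusion of low frequencies.* Suppose that $3V_1\le m+E$, that $V_1\le m-E$, and that $H+\nu V$ has no eigenvalue in $(-m,0)$ for $0\le\nu\le2$. We claim that every unstable eigenvalue satisfies

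$$\operatorname{Re}\omega\ge m+E-V_1. \tag{11}$$

Eigenvalues of $H+\nu V$ increase with $\nu$. So the gap contains only the branch starting at 0, which equals $E$ at $\nu=1$. Therefore

$$\sigma(H+2V)\subset(-\infty,-m]\cup[E,\infty),\qquad\sigma(\mathcal L)\subset(-\infty,-m-E]\cup\{0\}\cup[m-E,\infty).$$

Pairing (7) with $p$ and $q$ and taking imaginary parts gives $\|p\|=\|q\|$. Hence $\zeta_-$ lies within distance $V_1$ of $\sigma(H+2V)$. If (11) fails, this forces $|\omega|\le V_1$.

In that case the positive spectrum of $\mathcal L$ contributes nonpositively to $\operatorname{Re}\Sigma(\omega^2)$. The negative spectrum contributes at most $2V_1(m+E)/[(m+E)^2-V_1^2]\le3/4$. This contradicts (8).

## IV. Stability at all energies

We now prove (B). The continuous bands of (7) with opposite Krein signature overlap or touch when $E\le t$, and are separated when $E>t$. The two cases need different arguments.

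Write $t=\theta/(1+\theta^2)$ with $\theta<1$. At $E=t$ we have $\gamma=L=\theta$ and $\beta=\theta^2$, so the bounds (6) become

$$\bar V_{2j-1}=\theta^{2j-1},\qquad\bar V_{2j}=\theta^{2j+3}.$$

Let $V^A$ denote $\bar V$ at $t=3/10$, where $\theta=1/3$. The bounds (6) are increasing in $t$, convex in $E$, and zero at $E=0$. Therefore $V<(E/t)\bar V$ for $E\le t$, and $V<(E/0.3)V^A$ for $t,E\le0.3$.

One estimate will be used twice. At $t=0.3$,

$$\sum_{n\ge1}c_n(p_{n+1}-p_n)^2-\nu\sum_{n\ge2}V^A_np_n^2\ge-Yp_1^2,\qquad Y=\begin{cases}0.251,&\nu=13/5,\\0.345,&\nu=3.\end{cases} \tag{12}$$

Indeed, minimizing site by site from the far end replaces the weight $\nu V_n^A$ by

$$Y_n=\nu V_n^A+\frac{Y_{n+1}}{1-Y_{n+1}/c_n}.$$

For $j\ge2$ and $\nu\le3$, the bound $Y_{2j+1}\le1.16\nu V^A_{2j+1}$ implies $Y_{2j}\le0.1432\,\nu V^A_{2j-1}$, and then $Y_{2j-1}\le1.16\nu V^A_{2j-1}$. Two more steps from $Y_3\le1.16\nu/27$ give (12).

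### A. Overlapping bands: $E\le t\le3/10$

For $\eta>0$ we have $\begin{pmatrix}2&1\\1&2\end{pmatrix}\le\operatorname{diag}(2+\eta,2+1/\eta)$. Take $\eta=1/5$ on site 1 and $\eta=3/5$ elsewhere. Then $\mathbf V\le\operatorname{diag}(W^+,W^-)$, where

$$W^+=\big(\tfrac{11}5V_1,\tfrac{13}5V_2,\tfrac{13}5V_3,\dots\big),\qquad W^-=\big(7\bar V_1,\tfrac{11}3\bar V_2,\tfrac{11}3\bar V_3,\dots\big).$$

It suffices to show that both $\operatorname{Re}\sqrt{W^\pm}G(\zeta_\pm)\sqrt{W^\pm}$ are bounded above by a constant less than 1. Then the same is true of $\operatorname{Re}K$.

*The minus channel.* We prove the bound throughout $\operatorname{Re}\zeta\le0$. For finitely supported $\phi$, the function $\operatorname{Re}\langle\phi,G(\zeta)\phi\rangle$ is harmonic off the lower band and vanishes at infinity. It is bounded above, since the pole at 0 has nonpositive real part. By the maximum principle we need only check the imaginary axis and the band.

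On the imaginary axis, $\operatorname{Re}G(iy)=-H(y^2+H^2)^{-1}$. This has norm at most $1/m$ and connects only odd sites with even ones. The weighted norm is thus at most $\sqrt{W_1^-W_2^-}/m<0.3$.

On the band, $\operatorname{Re}G_{11}=\frac12[\zeta+(1-t^2)/\zeta]<0$. Put $a=1+2t\operatorname{Re}\Theta=\zeta^2-t^2>0$. From (9),

$$\operatorname{Re}G_{33}=\frac{a}{|\zeta|}\Big(1+\frac{a(1-a)}{2t^2}\Big)\le1+\frac{0.093}{t^2},$$

because $a\le1.6$ and $a^{3/2}(1-a)\le0.186$. For all other entries we use $|G_{nk}|\le R_{n\wedge k}$. After weighting, all these bounds increase with $\theta$, so we evaluate them at $\theta=1/3$.

Let $I$ be the set of sites other than 1 and 3. Then $\bar V_3\operatorname{Re}G_{33}\le0.076$, and geometric sums give

$$\sum_I\bar V_n\le\frac1{108},\qquad\sum_I\bar V_nR_n\le0.07,\qquad\bar V_3\sum_I\bar V_nR_{n\wedge3}^2\le0.092^2 .$$

The matrix $R_{n\wedge k}$ is positive semidefinite, so the norm of its weighted $I$ block is at most its trace. The weighted quadratic form is therefore bounded by that of

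$$M=\begin{pmatrix}0&0.563&0.282\\0.563&0.279&0.338\\0.282&0.338&0.257\end{pmatrix},$$

evaluated on $(|\phi_1|,|\phi_3|,\|\phi_I\|)$. Eliminating the first variable from $1-M$ leaves diagonal entries above $0.404$ and $0.663$, and an off-diagonal entry of modulus below $0.497$. Hence $M<1$.

Since $W^-\ge2V$, it follows that $H+\nu V$ has no eigenvalue in $(-m,0)$ for $\nu\le2$. Also $V_1\le10E/9$, so (11) applies. Any unstable eigenvalue thus has $\operatorname{Re}\zeta_-<0$ and $|\zeta_+|\ge m+8E/9$.

*The plus channel.* Each quantity $\sqrt{\bar V_n\bar V_k}\,R_{n\wedge k}/t$ increases with $\theta$. Moreover,

$$(E/0.3)\sqrt{1-t^2}\le m+8E/9\qquad(0\le E\le t\le0.3).$$

This inequality is linear in $E$, and at $E=t$ it follows from $\sqrt{0.91}<1-1/30$.

By (10), the entries of $\sqrt{W^+}G(\zeta_+)\sqrt{W^+}$ are therefore dominated in modulus by those of $\sqrt{W_n^+}R_{n\wedge k}\sqrt{W_k^+}$ at $t=0.3$, $V=V^A$. The kernel $R_{n\wedge k}$ inverts the form $p_1^2+\sum_{n\ge1}c_n(p_{n+1}-p_n)^2$. The dominating matrix has norm below 1 by (12), because $11/15+0.251<1$. This proves stability for $E\le t$.

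### B. Separated bands: $t<E\le m$, $t\le3/10$

Let $v=(1.2,\,0.16,\,0.31,\,0.16,\,0.16,\dots)$. Define $\hat t$, $\hat V$ and real numbers $\hat\zeta_\pm$ by linear interpolation in $E$ between the following rows. The last two columns are explained below.

| $E$ | $\hat t$ | $\hat V$ | $\hat\zeta_+$ | $\hat\zeta_-$ | $C_p$ | $C_r$ |
|---|---|---|---|---|---|---|
| 0 | 0 | 0 | 1 | −1 | 0 | 1 |
| 0.3 | 0.3 | $V^A$ | 1.3 | −0.7 | 0.645 | 1.27 |
| 0.7 | 0.3 | $0.7v$ | 1.75 | −0.35 | 0.255 | 1.38 |
| 1 | 0 | $v$ | 2.25 | −0.25 | 0 | 0.25 |

Then $t\le\hat t$, and $\hat\zeta_\pm=E\pm\mu$ for some $\mu>0$. Also $\hat\zeta_+>1+t$ and $-m<\hat\zeta_-\le-1/4$.

*Step 1: $V_n<\hat V_n$ for all $n$.* This is already known for $E\le0.3$.

For $0.3\le E\le0.5$, use the convex bounds (6) at $t=0.3$. At $E=0.5$ they are at most $0.573$ on site 1, $0.102$ on site 3, and $0.034$ elsewhere. The corresponding values of $\hat V$ are at least $0.586$, $0.127$ and $0.056$.

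For $E\ge0.5$, put $X_j=x_j/\sqrt E$. Section II gives $y_j/\sqrt E\le(2/\sqrt{27})E/m\le\min(0.385,0.55E)$. Then (2) gives

$$X_1^3-X_1\le0.165,\qquad X_1\le1.075,\qquad X_{j+1}\le tX_j+0.328E .$$

For $E\le0.7$ we obtain the convex bounds

$$V_1\le1.156E,\qquad V_3\le E(0.3225+0.328E)^2,\qquad V_n\le E(0.097+0.427E)^2\quad(n\ne1,3).$$

These lie below $\hat V$ at both $E=0.5$ and $E=0.7$. For $E\ge0.7$, the inequality $t\le1-E$ gives $X_2\le0.553$ and $X_3\le0.396$, so $V<Ev$.

*Step 2: a positive subspace.* As in minimax principles for spectral gaps [13], we split the space into two parts. For real $w=(p,q)$, let

$$\mathcal M[w]=\langle p,(\hat\zeta_+-H)p\rangle+\langle q,(\hat\zeta_--H)q\rangle-\langle w,\mathbf Vw\rangle .$$

Let $\mathcal X$ be the subspace on which $q_1=r_0=-p_1/4$ and $q_{2j}=-q_{2j+1}=(-1)^{j-1}r_j$. For nonzero $w\in\mathcal X$, Step 1 shows that $\mathcal M[w]$ strictly exceeds

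$$\begin{aligned}\mathcal Q={}&\langle p,(\hat\zeta_+-H)p\rangle-\tfrac{13}8\hat V_1p_1^2-3\sum_{n\ge2}\hat V_np_n^2+\hat\zeta_-r_0^2\\&+\sum_{j\ge1}\Big[(2+2\hat\zeta_--3\hat V_{2j}-3\hat V_{2j+1})r_j^2-2tr_{j-1}r_j\Big].\end{aligned}$$

The form $\mathcal Q$ is affine in $(t,\hat V,\hat\zeta_\pm)$. Replacing $t$ by $-t$ only changes the signs of some variables. Hence $\mathcal Q\ge0$ will follow if it holds in the four rows with $t=\hat t$.

Eliminating all variables except $p_1$ gives

$$\mathcal Q\ge\big(\hat\zeta_+-\tfrac{13}8\hat V_1-C_p-C_r/16\big)p_1^2,$$

with the tabulated constants. They are obtained as follows.

- In the first and last rows the dimers decouple, and their forms are nonnegative.
- In the second row, (12) gives $C_p$. The $r$ chain is $-r_0^2+0.3\sum(r_j-r_{j-1})^2-\sum U_jr_j^2$, with $U_j=\frac{10}{81}9^{1-j}$. The recursion used for (12) gives $Y_j\le1.15U_j$, and then $C_r=1.27$.
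- In the third row, the pivots of the $p$ chain are at least $1.2$ on odd sites $n\ge5$ and $0.58$ on even sites $n\ge4$. They are at least $0.943$ and $0.353$ on sites 3 and 2. The pivots of the $r$ chain are at least $0.4$ for $j\ge2$ and $0.088$ for $j=1$.

The coefficient of $p_1^2$ exceeds $0.03$ in every row. Thus $\mathcal M$ is positive on $\mathcal X$.

On the complementary subspace $\{p=0,\ q_{2j}=q_{2j+1}\}$ we have $\langle q,Hq\rangle\ge-t^2q_1^2$, so $\mathcal M$ is negative there. Both signs persist if $\mathbf V$ is replaced by any $\mathbf V'$ with $0\le\mathbf V'\le\mathbf V$. A null vector would give the same value of the form on its two components. So none of these forms has a nonzero null vector.

*Step 3: reality of the spectrum.* First take $\mathbf V'=\nu\operatorname{diag}(V,V)$, $0\le\nu\le1$. No eigenvalue of $H+\nu V$ crosses $\hat\zeta_\pm$. So $H+V$ has no spectrum in $[\hat\zeta_+,\infty)$, and at most one eigenvalue in $[\hat\zeta_-,m)$.

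For $E<m$ that eigenvalue is $E$. For $E=m$ there is none, since by continuity it would give a second one at slightly smaller $E$. Therefore $\sigma(\mathcal L)\subset(-\infty,-\mu)\cup[0,\mu)$, and $\ell/(\mu^2-\ell^2)\ge0$ on this spectrum.

Next take $\mathbf V'=\begin{pmatrix}1+\nu&\nu\\\nu&1+\nu\end{pmatrix}V$. This shows that $1-\nu\Sigma(\mu^2)$ is injective for $0\le\nu\le1$. Since $\Sigma(\mu^2)$ is compact and self-adjoint, $\Sigma(\mu^2)<1$.

Suppose that (8) holds with $\|\phi\|=1$. Multiply the $\mathcal L$-spectral measure of $V^{1/2}\phi$ by $2\ell/(\mu^2-\ell^2)$. This gives a positive measure $\chi$ of mass $|\chi|<1$. Pairing (8) with $\phi$ yields

$$\frac{1-|\chi|}{\mu^2-\omega^2}+\int\frac{d\chi(\ell)}{\ell^2-\omega^2}=0 .$$

The left side is the Stieltjes transform of a nonzero positive measure on $[0,\infty)$. It cannot vanish when $\omega^2\notin[0,\infty)$. This completes the proof of (B).

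## V. Oscillatory instability

We prove (C) on the line $E=t$, with $0.3\le t\le1/3$. There the two bands of (7) touch at $\omega=1$. The mechanism is an edge bifurcation [14,15] in which both band edges take part.

Set $\omega=1+\kappa^2$, so that $\zeta_+=1+t+\kappa^2$ and $\zeta_-=-m-\kappa^2$. By (9) and the exponential decay of $V$, the operator $K(t,\kappa)$ extends analytically from the first quadrant to a neighborhood of $\kappa=0$. It is continuous in $t$. At $\kappa=0$ it is self-adjoint, with

$$G_{nk}(1+t)=R_{n\wedge k},\qquad G_{nk}(-m)=\epsilon_n\epsilon_k\tilde R_{n\wedge k}.$$

Here $\epsilon=(+,+,-,-,+,+,\dots)$ and $\tilde R=(-1,\ \frac1t-1,\ \frac1t-2,\ \frac2t-2,\ \frac2t-3,\dots)$.

Let $\rho(t)$ be the largest eigenvalue of $K(t,0)$. The bounds of Sec. IV A give $\rho(0.3)<1$.

*The eigenvalue crosses 1.* At $t=1/3$ we have $\theta=(3-\sqrt5)/2$. Equation (5) gives $V_1\ge0.3736$ and $y_{j-1}/x_j\ge\theta-1.0223\,\theta^{2j-1}$. This ratio is at least $0.3249$ for $j=2$ and $0.3736$ for $j\ge3$. By (2),

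$$\frac{x_{j+1}}{x_j}=\frac{t}{1-(E-y_j^2)\,y_j/x_{j+1}},$$

which is at least $0.3727$ for $j=1$ and $0.3805$ for $j\ge2$. Hence

$$(V_1,V_2,V_3,V_4,V_5,V_7)\ge(0.3736,\ 0.0054,\ 0.0518,\ 0.001,\ 0.0075,\ 0.001).$$

Take the test vector $u=(u^+,u^-)$ supported on sites 1 to 7, with

$$u^+=(350,10,130,3,17,0,3),\qquad u^-=(140,2,82,2,6,0,2).$$

Then $\langle u,\mathbf Gu\rangle=368308+8012=376320$, whereas

$$\langle u,\mathbf V^{-1}u\rangle\le\frac23\Big(\frac{93100}{0.3736}+\frac{84}{0.0054}+\frac{12964}{0.0518}+\frac{223}{0.0075}+\frac{14}{0.001}\Big)<372505 .$$

Therefore $\rho(1/3)>1$. Let $t_*$ be the largest zero of $\rho-1$ in $(0.3,1/3)$.

*Both band edges take part.* An eigenvector of $K(t_*,0)$ with eigenvalue 1 gives a bounded real solution $(p_n,\ q_n=\epsilon_nr_n)$ of

$$p_n=\sum_kR_{n\wedge k}\,\sigma_k,\qquad r_n=\sum_k\tilde R_{n\wedge k}\,\tau_k,$$

where $\sigma_k=V_k(2p_k+\epsilon_kr_k)$ and $\tau_k=V_k(\epsilon_kp_k+2r_k)$. We claim that its limits $p_\infty=\sum R_k\sigma_k$ and $r_\infty=\sum\tilde R_k\tau_k$ are both nonzero.

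The deviations $e_n=|p_n-p_\infty|+|r_n-r_\infty|$ satisfy

$$e_n\le3\sum_{k>n}(R_k-R_n)V_k\,(e_k+|p_\infty|+|r_\infty|).$$

Using $V<\bar V$, the sums $\sum_{k>n}(R_k-R_n)V_k$ are at most $0.12$, $0.052$ and $0.008$ for $n\ge2$, $n\ge3$ and $n\ge5$, respectively. If both limits vanish, so does the solution. If exactly one vanishes, normalize the other to 1. Then

$$e_2\le0.5,\qquad e_3,e_4\le0.2,\qquad e_n\le0.025\quad(n\ge5).$$

Put $J=\sum_{k\ge2}\sigma_k$ and $\tilde J=\sum_{k\ge2}\tau_k$. Solving the two equations at $n=1$ gives

$$\sigma_1=b\big[(2+3V_1)J-\tilde J\big],\qquad\tau_1=b\big[J-(2-3V_1)\tilde J\big],\qquad b=\frac{V_1}{1-3V_1^2}.$$

Here $b\ge0.41$ and $0.85\le2-3V_1\le1.1$.

Let $I_+=\{5,6,9,10,\dots\}$. By (4), $V_{2j}\le0.146V_{2j+1}$ and $V_{2j+1}\le0.146V_{2j-1}$. Since $3\le1/t\le10/3$,

$$\sum_{I_+}V_k\le0.16V_3,\qquad\sum_{I_+}R_kV_k\le1.52V_3,\qquad\sum_{I_+}\tilde R_kV_k\le0.59V_3 .$$

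Suppose that $(p_\infty,r_\infty)=(0,1)$. For $k\ge2$ we have $\tau_k>0$ and $|\epsilon_k\sigma_k/V_k-1|\le2e_k$. Hence

$$J\le(-0.6+2\cdot0.146+1.05\cdot0.16)V_3<0,$$

and so $\sigma_1<0$. This gives the contradiction

$$p_\infty\le\big(-0.6\cdot5+2\cdot\tfrac{13}3\cdot0.146+1.05\cdot1.52\big)V_3<0 .$$

Suppose instead that $(p_\infty,r_\infty)=(1,0)$. For $k\ge2$ we have $|\epsilon_k\tau_k/V_k-1|\le2e_k$. Each term $\sigma_k-(2-3V_1)\tau_k$ is positive; when $\epsilon_k=+$ it is at least $(0.9-1.2e_k)V_k$. For $k=3$ it is at least $(1.6+0.85\cdot0.6)V_3$, so $\tau_1\ge0.86V_3$. This gives the contradiction

$$r_\infty\le\big(-0.86-0.6+2\cdot\tfrac73\cdot0.146+1.05\cdot0.59\big)V_3<0 .$$

The claim follows. The eigenvalue is also simple, since a two-dimensional eigenspace would contain a vector with $p_\infty=0$.

*The bifurcation.* Let $\pi_n(\zeta)$ be the solution of the linear recurrence with $\pi_0=0$ and $\pi_1=1$. Then $G_{nk}-\pi_n\pi_k/F$ is a polynomial in $\zeta$. At the two edges, $\pi_n=R_n$ and $\pi_n=-\epsilon_n\tilde R_n$. The equation for $F$ gives

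$$\frac1{F(\zeta_+)}=1-A_+\kappa+O(\kappa^2),\qquad\frac1{F(\zeta_-)}=-1+iA_-\kappa+O(\kappa^2),\qquad A_\pm>0 .$$

By first-order perturbation theory, the eigenvalue of $K(t,\kappa)$ near 1 equals $\rho(t)-C(t)\kappa+O(\kappa^2)$. The coefficient $C$ is continuous, and $C(t_*)=A_+p_\infty^2-iA_-r_\infty^2$ for a normalized eigenvector.

As $t\downarrow t_*$, this eigenvalue equals 1 at

$$\kappa=\frac{\rho(t)-1}{A_+p_\infty^2-iA_-r_\infty^2}\,\big(1+o(1)\big).$$

This point lies in the open first quadrant. Hence $\omega=1+\kappa^2$ is an unstable eigenvalue with nonzero frequency, which proves (C). By continuity, the instability persists on an open interval of energies about $E=t$.

## VI. Continuum limit

We now prove (D). Let $m\to0$ with $E\le m^2$. Then $\gamma\sim E/(2m)$, $\beta=O(m)$ and $L=t+O(m^3)$. By (4) and (5),

$$x_1^2\sim2E,\qquad t^{2j-2}\le V_{2j-1}/V_1\le L^{2j-2},\qquad V_{2j}=O(m^2)V_{2j-1}. \tag{13}$$

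Since $R_n\le n/t$, we get $\sum V_nR_n\le(1+o(1))E/m^2$ and $\sum V_n=O(m)$.

*Stability.* Let $\Pi$ project onto the linear edge state, so that $|\Pi_{nk}|\le2m$. The maximum principle and the bound on the bands give $|G_{nk}-\Pi_{nk}/\zeta|\le R_{n\wedge k}+2$ for all $\zeta$.

If $E\le0.3m^2$, the trace bound gives $\|V^{1/2}(G-\Pi/\zeta)V^{1/2}\|\le0.3+o(1)$. Since $\Pi/\zeta\le0$ for $\zeta<0$, the hypotheses of (11) hold. An unstable eigenvalue would thus have $|\zeta_\pm|\ge m/2$. There the pole contributes only $O(m)$ to the weighted norm, so $\|K\|\le0.9+o(1)<1$. Hence the soliton is stable.

*The limiting problem.* Take $E=m^2$ and $\zeta_+=1+t+m^2\kappa^2$, with $\kappa$ in the open first quadrant. Then $\zeta_-=-(1+t+m^2\kappa'^2)$, where $\kappa'=i\sqrt{2-\kappa^2}$ has positive real part.

With $\xi=mn$ and $\xi'=mk$, (9) gives

$$mG_{nk}(\zeta_+)\to\kappa^{-1}\sinh\big(\kappa\min(\xi,\xi')\big)\,e^{-\kappa\max(\xi,\xi')}.$$

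We also have $G_{nk}(-\zeta)=-(-1)^{n+k}G_{nk}(\zeta)$. By (13), $V_n\sim2m^2e^{-\xi}$ on odd sites, and the even sites are negligible.

Apply (10), Hadamard's inequality and dominated convergence to the Fredholm series. It follows that $\det(1-K)$ converges, locally uniformly in $\kappa$, to the Fredholm determinant of

$$P''=\kappa^2P-e^{-\xi}(2P+Q),\qquad Q''=\kappa'^2Q+e^{-\xi}(P+2Q),\qquad P(0)=Q(0)=0. \tag{14}$$

The limit is analytic and tends to 1 for large $\kappa$. By Hurwitz's theorem, it suffices to find one $\kappa$ in the open first quadrant for which (14) has a nonzero decaying solution.

*Two series solutions.* Put $s=1+2\kappa$ and $d_n=n(n+2\kappa)$. The differential equations have the solution $\sum_{n\ge0}(P_n,Q_n)e^{-(\kappa+n)\xi}$, where $(P_0,Q_0)=(s,0)$ and

$$d_nP_n=-(2P_{n-1}+Q_{n-1}),\qquad(d_n+2)Q_n=P_{n-1}+2Q_{n-1}.$$

The first terms are

$$P_1=-2,\qquad P_2=\frac{3s+8}{2(s+1)(s+2)},\qquad P_2+P_3=\frac5{6(s+1)}+\frac23\sum_{l=1}^3\frac1{(s+2)^l},$$

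$$Q_1=\frac s{s+2},\qquad Q_2=-\frac2{(s+2)^2},\qquad Q_3=\frac1{2(s+1)(s+2)}-\frac4{(s+2)^2(3s+8)}.$$

Write $h(s)=\sum_{n\ge2}P_n$ and $k(s)=\sum_{n\ge1}Q_n$. Summing through $n=4$ at $s=4/3$, with a remainder below $0.0023$, gives

$$|2-h(4/3)-4/3|\le0.021,\qquad0.248\le k(4/3)\le0.254 .$$

For $\operatorname{Re}s\ge1$, the derivatives of $P_2+P_3$ and $Q_1+Q_2+Q_3$ are bounded by $0.357$ and $0.479$. Bounds $B_n$ for $|P_n|+|Q_n|$, and $B_n'$ for the corresponding sum of derivatives, are given by

$$B_2=1.14,\quad B_2'=0.663,\quad B_n=3B_{n-1}/n^2,\quad B_n'=3B'_{n-1}/n^2+B_n/n .$$

Thus $\sum_{n\ge4}B_n'<0.1$.

A second, independent solution is $\sum(\tilde P_n,\tilde Q_n)e^{-(\kappa'+n)\xi}$. It starts from $(0,1)$ and obeys the same recurrence, with $d_n$ replaced by $n(n+2\kappa')-2$.

At $2\kappa'=i\sqrt8$, both denominators have modulus at least $n^2+2\ge3n$. The sums through $n=3$ round to $0.093+0.376i$ and $1.136-0.777i$. The remainders and rounding errors total less than $0.008$.

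For $|\kappa|\le1/3$ we have $|2\kappa'-i\sqrt8|\le0.08$. Each reciprocal denominator therefore changes by at most $2.75\%$. The two sums change in total by at most

$$\sum_{n\ge1}(1.0275^n-1)\prod_{l=1}^n\frac3{l^2+2}<0.071 .$$

The ratio $r(s)=\sum\tilde P_n/\sum\tilde Q_n$ thus lies within $0.063$ of $-0.098+0.264i$. In particular $|r|\le0.35$ and $\operatorname{Im}r>0$.

*The unstable mode.* A combination of the two solutions vanishes at $\xi=0$ when $s=\Phi_{r(s)}(s)$, where $\Phi_r(s)=2-h(s)+rk(s)$. For fixed $|r|\le0.35$, the map $\Phi_r$ has Lipschitz constant at most $0.357+0.35\cdot0.479+0.1<0.63$ on $\operatorname{Re}s\ge1$.

On the disc $|s-4/3|\le1/3$ we have $|\kappa|\le1/3$, and so

$$|\Phi_{r(s)}(s)-4/3|\le0.021+0.35\cdot0.254+0.21<1/3 .$$

Brouwer's theorem gives a fixed point in the interior of the disc, so $\operatorname{Re}s>1$. At this point $k(\operatorname{Re}s)\ge0.248-0.579/3>0$. Comparing $\Phi_r(s)$ with $\Phi_r(\operatorname{Re}s)$ at the fixed value $r=r(s)$ gives

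$$\operatorname{Im}s+0.63\,|\operatorname{Im}s|\ge k(\operatorname{Re}s)\operatorname{Im}r>0 .$$

Thus $\operatorname{Im}s>0$, and $\kappa$ lies in the open first quadrant. This proves (D). The unstable mode has frequency tending to 2 and growth rate of order $(1-t)^2$.

## VII. Comparison with earlier results

Result (B) proves the stability observed in [4] on an explicit range of couplings, and (C) corrects the threshold reported there. Near $t_*$, the growth rate is of order $(\rho-1)^2$ and the mode extends over roughly $(\rho-1)^{-1}$ sites. Such a mode is easy to miss on a finite lattice, which may explain the value $0.35$.

In [4] the soliton is described as turning into a bulk state at $E=m$. By (A), it converges in $\ell^2$ to an algebraically localized state. This is the lattice counterpart of the finite limiting power found for the Dirac model in [3].

The Dirac model used in [3,4] retains only energies of order $m$. The instability in (D) couples the outer band edges $\pm(1+t)$, so it lies outside that model. It appears when $E$ is still a vanishing fraction of the gap. It resembles the instabilities of extended standing waves in uniform lattices [16].

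## VIII. Conclusion and Outlook

The edge solitons of the Kerr SSH chain form one branch of bounded power. This branch is spectrally stable at all energies up to a critical coupling ratio in $[3/10,1/3)$. As the gap closes, the stable interval of energies adjoining the linear edge state shrinks like $(1-t)^2$.

We expect that $t_c=t_*$, but have proved only $t_c\le t_*$. We have established instability for $t$ just above $t_*$ and for $t$ near 1; the couplings in between remain open. Nonlinear stability in the range covered by (B) is also open.
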